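\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prime}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Iodd}{I_{\mathrm{odd}}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{The Goldbach--Linnik theorem with almost twin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two versions of Linnik's approximation to the binary Goldbach conjecture in which both primes are almost twin primes. First, there is a constant $K$ such that every large even integer is the sum of $K$ powers of two and two primes $p_1,p_2$ for which $p_1+2$ and $p_2+2$ have at most two prime factors. Second, for any $m$, the same holds with $K=K(m)$ and with primes $p_1,p_2$ that begin prime $m$-tuples of one common shape and bounded diameter. Both results are unconditional.
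\end{abstract}

\maketitle

\section{Introduction}

The twin prime conjecture and the Goldbach conjecture have a common strengthening, usually attributed to Dubner \cite{Dubner}: every large even integer should be the sum of two primes, each of which belongs to a twin pair.

Two substitutes for twin primes are known to exist. Chen \cite{Chen} found infinitely many primes $p$ for which $p+2$ has at most two prime factors, and these are now called Chen primes. Following Zhang \cite{Zhang}, Maynard \cite{Maynard} and Tao showed that every sufficiently large admissible set has infinitely many translates containing $m$ primes. As usual, a finite set of integers is admissible if there is no prime modulo which it occupies every residue class.

On the additive side, one of the closest approximations to the Goldbach conjecture that is valid for \emph{every} large even $N$ is due to Linnik \cite{Linnik}. He proved that, for some constant $K$, one can solve
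\begin{equation}\label{eq:Linnik}
N=p_1+p_2+2^{a_1}+\dots+2^{a_K}
\end{equation}
in primes $p_1,p_2$ and positive integers $a_1,\dots,a_K$. We show that both primes may be taken to be almost twin primes of either kind.

\begin{theorem}\label{th:Chen}
There is an absolute constant $K_0$ such that, for each fixed $K\ge K_0$, every sufficiently large even integer $N$ has a representation \eqref{eq:Linnik} in which $p_1$ and $p_2$ are Chen primes. The number of such representations is $\gg_K N(\log N)^{K-4}$.
\end{theorem}

\begin{theorem}\label{th:Maynard}
For every $m\ge2$ there is a $k$ with the following property. Let $\CH$ be an admissible set of $k$ integers, and let $K\ge K_0(\CH)$ be fixed. Then, for every sufficiently large even $N$, there are a representation \eqref{eq:Linnik} and elements $h_1<\dots<h_m$ of $\CH$ such that
\[
p_1+h_i-h_1\quad\text{and}\quad p_2+h_i-h_1\quad\text{are prime for } i=1,\dots,m.
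\]
\end{theorem}

In particular \eqref{eq:Linnik} is soluble with $p_1+h$ and $p_2+h$ both prime for one bounded $h>0$. Theorem~\ref{th:Chen} comes from a statement about a single Chen prime, whose counterpart for ordinary primes is due to Gallagher \cite{Gallagher75} and goes back to Romanoff \cite{Romanoff}.

\begin{theorem}\label{th:Romanoff}
For every $\eta>0$ there is a $K$ such that the odd integers which are not the sum of a Chen prime and $K$ powers of two have upper density at most $\eta$.
\end{theorem}

Let us compare these results with earlier work. Matom\"aki and Shao \cite{MS} proved Vinogradov's three primes theorem for both kinds of almost twin primes. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} extended this to linear systems of finite complexity. For two summands, Grimmelt and Ter\"av\"ainen \cite{GT1,GT2} showed that all but $O(X^{1-\delta})$ integers $N\le X$ with $N\equiv4\pmod 6$ are sums of two Chen primes. Theorems~\ref{th:Chen} and~\ref{th:Maynard} replace the third prime in \cite{MS} by a member of a set with only $O((\log N)^K)$ elements up to $N$. Such a set is far too small to be reached by a power-saving bound for the exceptional set. We are not aware of an earlier version of \eqref{eq:Linnik} with two almost twin primes.

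These theorems do fall short of Dubner's conjecture, even up to powers of two. We do not produce twin primes, and the shape $h_1,\dots,h_m$ in Theorem~\ref{th:Maynard} may vary with $N$. Our values of $K$ are large and we have not computed them. For unrestricted primes $K=8$ suffices \cite{PR}; see \cite{JT} for a recent account. We make no use of the zero-free half-plane for Dirichlet $L$-functions recently announced in \cite{OpenAI}.

\section{Outline of proof}\label{sec:outline}

The sieves of Chen and Maynard each provide a real function $g$ of positive mean which is positive only where almost twin primes occur. We show that averaging $g$ over translates by sums of boundedly many powers of two makes it nearly constant on the odd integers.

\subsection{Flat functions}

Let $x$ be large, let $I=(x,2x]\cap\Z$, and let $\Iodd$ be the set of odd elements of $I$. Put
\[
L=\lfloor \log x/\log 2-\sqrt{\log x}\rfloor .
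\]
Let $\mu$ be the uniform probability measure on $\{2^a:1\le a\le L\}$ and $\mu_K$ its $K$-fold additive convolution. For finitely supported $g$ we write $\widehat g(\theta)=\sum_n g(n)e(\theta n)$ and $\|g\|_2^2=\sum_n|g(n)|^2$.

\begin{definition}
Let $g=g_x$ be real functions supported on $\Iodd$, and let $M=M(x)=O(1)$. We call $g$ \emph{flat with mean $M$} if, for every $\eta>0$, there is a $K_0$ such that
\[
\|g*\mu_K-2M1_{\Iodd}\|_2^2\le\eta x
\]
for each fixed $K\ge K_0$ and all large $x$.
\end{definition}

A fixed linear combination of flat functions is flat, with the corresponding mean. The function $g*\mu_K$ is supported on the odd integers in $(x,2x+K2^L]$, and $2^L=o(x)$. Its squared distance from the function equal to $2M$ on that set is
\begin{equation}\label{eq:criterion}
\|g*\mu_K\|_2^2-4M\widehat g(0)+2M^2x+o(x).
\end{equation}
To prove flatness it therefore suffices to make \eqref{eq:criterion} an arbitrarily small multiple of $x$.

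\subsection{Sieve weights}

Fix an admissible set $\CH=\{h_1,\dots,h_k\}$ of even integers, in any order, and a constant $C\ge1$. Let $w=(\log x)^B$, where $B$ is large in terms of $k$ and $C$, and let $W=\prod_{p\le w}p$. Exponents written as $O(1)$ will never depend on $B$, so that $(\log x)^{O(1)}/w=o(1)$.

For a periodic function $\phi$ on $\Z$, let $\av{\phi}$ denote its mean over a period, and put $\widetilde\phi(\xi)=\av{\phi(n)e(\xi n)}$ for $\xi\in\Q/\Z$. We remove the primes up to $w$ with the function
\[
R(n)=V^{-1}\,1_{((n+h_1)\cdots(n+h_k),W)=1},
\]
where $V$ is chosen so that $\av R=1$. Note that $R$ is supported on odd integers. We also set
\[
V_1=\prod_{p\le w}\Bigl(1-\frac1p\Bigr),\qquad \LL=V_1\log x ,
\]
so that $V\asymp V_1^k$.

\begin{definition}
A \emph{sieve weight} for $\CH$ is a function
\[
\sigma(n)=\sum_{d_1\mid n+h_1,\ \dots,\ d_k\mid n+h_k}\lambda_{d_1,\dots,d_k}
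\]
with real coefficients, where each \emph{modulus} $d=d_1\cdots d_k$ that occurs is a product of distinct primes in $(w,x]$, and $|\lambda_{d_1,\dots,d_k}|\le C^{\omega(d)}(\log x)^C$. Its \emph{level} is its largest modulus.
\end{definition}

We allow $C$ to increase by a bounded amount when forming auxiliary weights.

\subsection{A transference type result}

Fix $\varepsilon\in(0,1/100)$ and let
\[
D=x^{1/2-\varepsilon},\qquad z=x^{1/10},\qquad y=x^{1/3-2\varepsilon}.
\]
We say that $d$ \emph{splits at} $Y$ if $d=d'd''$ with $d'\le Y$ and $d''\le D/Y$.

Let $b_1(n)$ count the ordered factorizations $n=p_1p_2p_3$ with $z\le p_1<y$ and $p_2,p_3\ge y$. Let $b_2(n)$ count those with $p_1,p_2,p_3\ge y$. Near $x$, each $\alpha\in\{1_\Prime,b_1,b_2\}$ has average $(\delta(\alpha)+o(1))/\log x$, where $\delta(1_\Prime)=1$ and
\[
\delta(b_i)=\iint\frac{dt\,du}{tu(1-t-u)}.
\]
The integral is over $u\ge\frac13-2\varepsilon$ and $1-t-u\ge\frac13-2\varepsilon$, with $\frac1{10}\le t\le\frac13-2\varepsilon$ if $i=1$ and $t\ge\frac13-2\varepsilon$ if $i=2$.

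\begin{theorem}\label{th:transfer}
Let $\sigma\ge0$ be a sieve weight for $\CH$ of level at most $D$, with $\av\sigma\ll1$.
\begin{enumerate}
\item[(a)] The function $1_IR\sigma$ is flat with mean $\av\sigma$.
\item[(b)] Suppose that $d_1=1$ in every term of $\sigma$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha=1_\Prime$, and $\sigma$ has level at most $x^{1/4}$;
\item[(ii)] $\alpha=1_\Prime$, $k=2$, and all moduli split at every $Y\in[y,D]$;
\item[(iii)] $\alpha\in\{b_1,b_2\}$, $k=2$, and all moduli split at every $Y\in[1,D]$.
\end{enumerate}
Then
\begin{equation}\label{eq:g}
g(n)=1_I(n)\,\LL\,\alpha(n+h_1)R(n)\sigma(n)
\end{equation}
is flat with mean $\delta(\alpha)\av\sigma$.
\end{enumerate}
\end{theorem}

By \eqref{eq:criterion}, the task is to bound $\int|\widehat g|^2|\widehat\mu|^{2K}$ with the correct leading constant. As in \cite{Gallagher75}, $|\widehat\mu|$ is bounded away from $1$ outside a set of measure $x^{c-1}$, for any $c>0$. Outside that set each additional power of two gains only a constant factor, so we need a bound for $\|g*\mu_K\|_2$ that loses no logarithm. On that set we need power savings on the minor arcs. On the major arcs we need a bound, again without loss, for the effect of each Dirichlet character of conductor up to a power of $x$.

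Both loss-free bounds come from one observation. Sieve weights involve only primes above $w$, and so their distinct translates are nearly uncorrelated, whatever their coefficients are (Lemma~\ref{le:indep}). All remaining dependence is carried by $R$, and there Romanoff's series controls it. The same observation disposes of a possible exceptional character.

Separating a preliminary sieve from the main sieve in this type of problem is an idea of Grimmelt and Ter\"av\"ainen \cite{GT1,GT2}. Our use of Gallagher's prime number theorem follows Montgomery and Vaughan \cite{MV}. The minor arc argument is that of \cite{Mikawa,Matomaki,MS}, run with power savings.

Section~\ref{sec:corr} contains the correlation estimates and proves Theorem~\ref{th:transfer}(a). The main theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:exp} states the exponential sum estimates, and Section~\ref{sec:transfer} proves Theorem~\ref{th:transfer}(b).

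\section{Powers of two and correlations of sieve weights}\label{sec:corr}

Let $\Delta$ be the difference of two independent random variables with law $\mu_K$, so that $\E\,e(\theta\Delta)=|\widehat\mu(\theta)|^{2K}$. In a representation of an integer as a sum of $K$ powers of two, each exponent is within $K$ of the position of one of its at most $K$ nonzero binary digits. Hence, uniformly in $h$,
\begin{equation}\label{eq:atom}
\Pr(\Delta=h)\ll_K L^{-K}.
\end{equation}
Let $t(q)$ be the order of $2$ modulo the odd part of $q$. Fixing all exponents but one gives
\begin{equation}\label{eq:div}
\Pr(q\mid\Delta)\le 1/t(q)+1/L.
\end{equation}
Finally, pairing consecutive terms of $\widehat\mu$ gives
\begin{equation}\label{eq:cos}
|\widehat\mu(\theta)|\le\frac1L+\frac1L\sum_{1\le a<L}|\cos(\pi2^a\theta)|.
\end{equation}

\begin{lemma}\label{le:large}
For every $c>0$ there is a $\rho<1$ such that, for large $x$, the set $\{\theta\in\R/\Z:|\widehat\mu(\theta)|>\rho\}$ has measure at most $x^{c-1}$.
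\end{lemma}

\begin{proof}
If the binary digits of $\theta$ in places $a+1$ and $a+2$ differ, then $|\cos(\pi2^a\theta)|\le2^{-1/2}$. By \eqref{eq:cos}, on the set in question this happens for at most $4+4(1-\rho)L$ values of $a<L$. These $L-1$ events are independent and each has probability $1/2$. The measure is therefore at most
\[
2^{1-L}\sum_{j\le4+4(1-\rho)L}\binom{L-1}j ,
\]
which is small enough when $\rho$ is close to $1$.
\end{proof}

Put $\FS(h)=\av{R(n)R(n+h)}$ and
\[
\Sigma_K(\beta)=\E\,\FS(\Delta)e(\beta\Delta)=\sum_{\xi\in\Q/\Z}|\widetilde R(\xi)|^2|\widehat\mu(\xi+\beta)|^{2K}.
\]

\begin{lemma}\label{le:local}
The following hold for large $x$.
\begin{enumerate}
\item[(a)] $\Sigma_K(\beta)\ll_k1$, uniformly in $K\ge1$ and $\beta$.
\item[(b)] Given $\eta>0$, we have $\Sigma_K(\beta)\le2+\eta$ for $K\ge K_0(k,\eta)$ and $|\beta|\le(\log x)/x$.
\item[(c)] If $p=p(x)$ is a prime tending to infinity, then $\E\,\FS(\Delta)1_{p\mid\Delta}=o(1)$.
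\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient $\widetilde R(\xi)$ vanishes unless the denominator $q$ of $\xi$ divides $W$. If $\CH$ occupies $k_p$ classes modulo $p$, then
\[
|\widetilde R(\xi)|\le\prod_{p\mid q}\frac{k_p}{p-k_p}\le\frac{(2k^2)^{\omega(q)}}q.
\]
Put $A=4k^4$. By orthogonality and \eqref{eq:div}, the fractions with denominator $q$ contribute at most
\[
\frac{A^{\omega(q)}}{q^2}\sum_{a\bmod q}|\widehat\mu(a/q+\beta)|^{2K}\le\frac{A^{\omega(q)}}q\Bigl(\frac1{t(q)}+\frac1L\Bigr).
\]
The terms with $1/L$ sum to $O((\log w)^A/L)=o(1)$. The squarefree $q$ with $t(q)\le T$ all divide $2\prod_{j\le T}(2^j-1)$, a number with $O(T^2)$ prime factors. The sum of $A^{\omega(q)}/q$ over them is thus $O((\log2T)^A)$, and so $\sum A^{\omega(q)}/(q\,t(q))$ converges over squarefree $q$. This proves (a). It also shows that the denominators $q>q_0$ contribute at most $\eta/2$, uniformly in $K$ and $\beta$, for some $q_0=q_0(k,\eta)$.

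For (b), the denominators $1$ and $2$ contribute at most $1$ each. A squarefree $q$ with $2<q\le q_0$ has an odd prime factor, so every $2^a\xi$ is at distance at least $1/q_0$ from $\Z$. Since $2^L\beta=o(1)$, \eqref{eq:cos} bounds $|\widehat\mu(\xi+\beta)|$ away from $1$ in terms of $q_0$. These finitely many terms total at most $\eta/2$ when $K$ is large.

The expectation in (c) equals $p^{-1}\sum_{b\bmod p}\Sigma_K(b/p)$. Here the denominators $q>q_0$ contribute at most $\eta/2$, and the others contribute $O_{q_0}(\Pr(p\mid\Delta))=o(1)$. As $\eta$ is arbitrary, (c) follows.
\end{proof}

From now on $K_1$ denotes a sufficiently large constant depending on $k$ and $C$.

\begin{lemma}\label{le:indep}
If $\sigma$ and $\sigma'$ are sieve weights for disjoint sets of at most $k$ integers in $[-x,x]$, then uniformly
\begin{equation}\label{eq:indep}
\av{\sigma\sigma'}=\av\sigma\av{\sigma'}+o(1).
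\end{equation}
If $\psi$ is a sieve weight for $\CH$ and $K\ge K_1$ is fixed, then
\begin{equation}\label{eq:indep2}
\E\,\FS(\Delta)\bigl|\av{\psi(n)\psi(n+\Delta)}-\av\psi^2\bigr|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Expand both sides of \eqref{eq:indep}. Pairs of coprime moduli contribute the same amount to each side. Pairs of moduli sharing a given prime $p>w$ contribute $O((\log x)^{O(1)}/p^2)$ on the right. On the left they contribute $O((\log x)^{O(1)}/p)$, and they contribute nothing unless $p$ divides one of the nonzero differences between the two sets. There are $O(\log x)$ such primes. The total error is therefore $O((\log x)^{O(1)}/w)$.

For $\Delta\notin\CH-\CH$, apply \eqref{eq:indep} to $\CH$ and $\CH+\Delta$, and use Lemma~\ref{le:local}(a). For the other $\Delta$, the quantity being averaged in \eqref{eq:indep2} is $O((\log x)^{O(1)})$, and \eqref{eq:atom} applies.
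\end{proof}

Because $w$ is only a power of $\log x$, Brun's pure sieve approximates $R$ with a power saving.

\begin{lemma}\label{le:Brun}
Let $E=x^{\kappa}$ with $\kappa\in(0,1)$ fixed, and let $\CH'$ be a set of at most $2k$ integers. Then
\[
1_{(\prod_{h\in\CH'}(n+h),W)=1}=T(n)+O(T'(n)),
\]
where $T$ and $T'$ are sums of at most $Ex^{o(1)}$ terms $\pm1_{n\equiv b\,(\mathrm{mod}\ r)}$ with $r\mid W$ and $r\le E$. All signs in $T'$ are positive, and
\[
x^{-1}\sum_{n\in I}T'(n)\ll\av{T'}\le x^{-\kappa/B+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $u(n)$ count the primes $p\le w$ dividing the product, and let $s=\lfloor\log E/\log w\rfloor$. By Bonferroni's inequalities we may take $T=\sum_{j<s}(-1)^j\binom uj$ and $T'=\binom us$. Then
\[
\av{T'}\le\frac1{s!}\Bigl(\sum_{p\le w}\frac{2k}p\Bigr)^s=x^{-\kappa/B+o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:pure}
Let $\nu\ge0$ be a sieve weight for $\CH$ of level at most $x^{1/2-\varepsilon/2}$. Then $\sum_{n\in I}R(n)\nu(n)=x\av\nu+o(x)$ and, for fixed $K\ge K_1$,
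\[
\|(1_IR\nu)*\mu_K\|_2^2\le x\av\nu^2\Sigma_K(0)+o(x).
\]
\end{lemma}

\begin{proof}
By positivity, the left side is at most
\[
\E\sum_{n\in I}R(n)R(n+\Delta)\nu(n)\nu(n+\Delta).
\]
Apply Lemma~\ref{le:Brun} to $\CH\cup(\CH+\Delta)$ with $\kappa=\varepsilon/2$, noting that $\nu(n)\le x^{o(1)}$ for $n\asymp x$. This leaves at most $x^{1-\varepsilon/2+o(1)}$ residue classes, and we count each of them with error $O(1)$. By the Chinese remainder theorem the inner sum is
\[
x\,\FS(\Delta)\av{\nu(n)\nu(n+\Delta)}+O(x^{1-c})
\]
for some $c>0$. Now use \eqref{eq:indep2}. The first assertion follows from the same count applied to $R\nu$.
\end{proof}

Theorem~\ref{th:transfer}(a) follows from Lemma~\ref{le:pure}, Lemma~\ref{le:local}(b) and \eqref{eq:criterion}.

\section{Proof of Theorems~\ref{th:Chen}--\ref{th:Romanoff} assuming Theorem~\ref{th:transfer}}\label{sec:main}

\subsection{The linear sieve}

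Let $X$ and $Z$ be at least a fixed power of $x$ and at most $x$, and put $s=\log X/\log Z$. We apply the linear sieve of level $X$ to the primes in $(w,Z)$; see \cite[Chapters 11 and 12]{FI}. It gives functions $S^\pm_{X,Z}(n)=\sum_{d\mid n}\lambda_d^\pm$, with $\lambda_1^\pm=1$ and $|\lambda^\pm_d|\le1$, such that
\[
S^-_{X,Z}(n)\le1_{n\text{ has no prime factor in }(w,Z)}\le S^+_{X,Z}(n).
\]
If $F$ and $f$ are the usual linear sieve functions, then by Mertens' theorem
\begin{equation}\label{eq:linear}
\begin{split}
\LL\av{S^+_{X,Z}}&\le e^{-\gamma}\frac{\log x}{\log Z}F(s)+o(1)\qquad(s\ge1),\\
\LL\av{S^-_{X,Z}}&\ge e^{-\gamma}\frac{\log x}{\log Z}f(s)-o(1)\qquad(s\ge2).
\end{split}
\end{equation}

The moduli are products $p_1\cdots p_r$ with $Z>p_1>\dots>p_r>w$. They satisfy $p_1\cdots p_{j-1}p_j^3<X$ for odd $j$ in the upper sieve and for even $j$ in the lower sieve. In the stated ranges of $s$ it follows that $p_1\cdots p_{j-1}p_j^2\le X$ for all $j$.

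Consequently, whenever $X=X'X''$ with $X',X''\ge1$, each modulus is a product $d'd''$ with $d'\le X'$ and $d''\le X''$. To see this, assign the primes to $d'$ or $d''$ in decreasing order. If $p_j$ fitted in neither factor, we would have $p_1\cdots p_{j-1}p_j^2>X$.

\subsection{Chen primes}

\begin{proof}[Proof of Theorems~\ref{th:Chen} and~\ref{th:Romanoff}]
Take $\CH=\{0,2\}$, and define
\begin{gather*}
\sigma^\pm(n)=\LL S^\pm_{D,z}(n+2),\qquad \sigma_2(n)=\LL S^+_{D,x^{1/6}}(n),\\
\sigma_1(n)=\LL\sum_{\substack{z\le p<y\\p\mid n+2}}S^+_{D/p,z}(n+2).
\end{gather*}
The weights $\sigma^+$, $\sigma^+-\sigma^-$, $\sigma_1$ and $\sigma_2$ are nonnegative, and their means are bounded by \eqref{eq:linear}. The moduli of $\sigma^\pm$ and $\sigma_2$ split at every $Y\in[1,D]$. A modulus $pd$ of $\sigma_1$ splits at every $Y\in[y,D]$, as we see on factoring $d$ according to $D/p=(Y/p)(D/Y)$.

We use Chen's weights in the form given in \cite[Appendix A]{MS}. Let
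\[
g(n)=1_I(n)\LL R(n)\Bigl(1_\Prime(n)\bigl(\sigma^-(n)-\tfrac12\sigma_1(n)\bigr)-\bigl(\tfrac14b_1+\tfrac16b_2\bigr)(n+2)\,\sigma_2(n)\Bigr).
\]
By Theorem~\ref{th:transfer}(b), $g$ is flat with mean
\[
M=\av{\sigma^-}-\tfrac12\av{\sigma_1}-\bigl(\tfrac14\delta(b_1)+\tfrac16\delta(b_2)\bigr)\av{\sigma_2}.
\]
Insert \eqref{eq:linear}, let $x\to\infty$, and then let $\varepsilon\to0$. The resulting lower bound for $M$ tends to $10e^{-\gamma}$ times
\[
f(5)-\frac12\int_{1/10}^{1/3}F(5-10t)\frac{dt}t-\frac3{10}F(3)\int_{1/10}^{1/3}\int_{1/3}^{(1-t)/2}\frac{du\,dt}{tu(1-t-u)}.
\]
The positivity of this number is the numerical inequality behind Chen's theorem; see \cite[Chapter 11]{HR} or \cite[Appendix A]{MS}. We may therefore fix $\varepsilon$ so that $M\gg1$.

There are $O(x^{9/10})$ values of $n\in I$ for which $n+2$ is divisible by the square of a prime $p\ge z$. Redefine $g$ to be zero there. Since $|g|\le x^{o(1)}$, this does not affect flatness.

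Now suppose that $g(n)>0$. Then $n$ is prime, $n+2$ is squarefree with no prime factor below $z$, and
\[
g(n)=\frac{\LL^2}V\Bigl(1-\tfrac12\#\{p<y:p\mid n+2\}-\tfrac14b_1(n+2)-\tfrac16b_2(n+2)\Bigr).
\]
If $n+2$ had three or more prime factors then, since $zy^3>3x$, either two of them would be below $y$, or $b_1(n+2)=2$, or $b_2(n+2)=6$. Each case contradicts $g(n)>0$. Thus $n$ is a Chen prime, and $g(n)\ll(\log x)^2$.

Let $\eta>0$ and let $K\ge K_0(\eta)$ be fixed. By flatness, $g*\mu_K(n)\ge M$ for all but $\eta x$ integers $n\in\Iodd$. Each such $n$ has $\gg L^K/(\log x)^2$ representations as a Chen prime plus $K$ powers of two. Summing over dyadic ranges proves Theorem~\ref{th:Romanoff}.

For Theorem~\ref{th:Chen}, take $x=N/3$ and $\eta=1/10$, and write $K=K'+K''$ with $K',K''\ge K_0(\eta)$. There are $\gg x$ odd $n\in(x,2x)$ such that the preceding conclusion holds for $n$ with $K'$ powers and for $N-n$ with $K''$ powers. They give $\gg xL^K/(\log x)^4$ distinct representations \eqref{eq:Linnik}.
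\end{proof}

\subsection{Bounded clusters of primes}

Let $\Phi$ be smooth, real and compactly supported in $\{t\in(0,\infty)^k:\sum t_i<1/8\}$. Put
\[
\mathcal I=\int\Phi^2\,dt,\qquad \mathcal J_j=\int\Bigl(\int\Phi\,dt_j\Bigr)^2\prod_{i\ne j}dt_i .
\]
By \cite[Proposition 4.3]{Maynard}, rescaling and approximation, the supremum of $\sum_j\mathcal J_j/\mathcal I$ tends to infinity with $k$. Fix $k=k_0(m)$ and $\Phi$ so that $\sum_j\mathcal J_j>(m-1)\mathcal I$.

\begin{proposition}\label{pr:cluster}
Let $\CH$ be an admissible set of $k_0(m)$ even integers, let $\eta>0$, and let $K\ge K_0(\CH,\eta)$ be fixed. For large $x$, all but $\eta x$ integers $n\in\Iodd$ can be written as $n=n'+2^{a_1}+\dots+2^{a_K}$ with $n'+\CH$ containing at least $m$ primes.
\end{proposition}

\begin{proof}
For $t\in[0,\infty)^k$, let $G(t)$ be the integral of $\Phi$ over $\prod_i[t_i,\infty)$. Define
\[
\nu(n)=\LL^k\Biggl(\sum_{\substack{d_i\mid n+h_i\\ d_i\text{ squarefree},\ (d_i,W)=1}}\prod_i(-1)^{\omega(d_i)}\;G\Bigl(\frac{\log d_1}{\log x},\dots,\frac{\log d_k}{\log x}\Bigr)\Biggr)^2 .
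\]
No prime $p>w$ divides two of the numbers $n+h_i$, so $\nu$ is a sieve weight of level at most $x^{1/4}$. Define $\nu_j$ in the same way, but with $d_j=1$ and with $\LL^{k-1}$ in place of $\LL^k$. We claim that
\begin{equation}\label{eq:means}
\av\nu=\mathcal I+o(1),\qquad\av{\nu_j}=\mathcal J_j+o(1).
\end{equation}

This is the calculation of \cite[Lemma 4.1]{Polymath}, which we repeat because our $w$ is larger. Extend $G$ to a smooth compactly supported function on $\R^k$, and write
\[
G(t)=\int G^*(u)\,e^{-\sum_j(1+iu_j)t_j}\,du
\]
with $G^*$ rapidly decreasing. Put $s_j=(1+iu_j)/\log x$ and $s'_j=(1+iu'_j)/\log x$. Then $\av\nu$ is the integral of $G^*(u)G^*(u')$ against
\[
\LL^k\prod_{p>w}\Bigl(1-\frac1p\sum_j\bigl(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\bigr)\Bigr).
\]
This is $O((\log x)^{4k})$, so we may restrict to $|u|,|u'|\le\sqrt{\log x}$. In that range we have $\prod_{p>w}(1-p^{-1-s})\sim s/V_1$ for $s\in\{s_j,s_j',s_j+s_j'\}$, because $|s|\log w=o(1)$. The last display is therefore
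\[
(1+o(1))\prod_j\frac{(1+iu_j)(1+iu_j')}{2+iu_j+iu_j'}.
\]
The integral of $G^*(u)G^*(u')$ against this product is $\int_{[0,\infty)^k}(\partial_1\cdots\partial_kG)^2=\mathcal I$. The same argument applied to $G|_{t_j=0}$ evaluates $\av{\nu_j}$, and \eqref{eq:means} follows.

If $n\in I$ and $n+h_j$ is prime, then $\nu(n)=\LL\nu_j(n)$. By parts (a) and (b)(i) of Theorem~\ref{th:transfer}, the function
\[
g(n)=1_I(n)R(n)\nu(n)\Bigl(\sum_j1_\Prime(n+h_j)-(m-1)\Bigr)
\]
is flat with mean $\sum_j\mathcal J_j-(m-1)\mathcal I>0$. Hence $g*\mu_K(n)>0$ for all but $\eta x$ integers $n\in\Iodd$, and each such $n$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Maynard}]
By Ramsey's theorem, choose $k$ so that every two-colouring of the $m$-subsets of a $k$-set has a monochromatic subset of size $k_0(m)$. Translate $\CH$ so that its least element is $0$. All its elements are then even; let $H$ be the largest. Put $N'=N-4H$ and $x=N'/3$, and write $K=K'+K''+H$ with $K'$ and $K''$ large.

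Apply Proposition~\ref{pr:cluster}, with a sufficiently small $\eta$, to every $k_0(m)$-subset of $\CH$. We find an odd $n\in(x,2x)$ such that, for all these subsets at once, its conclusion holds for $n$ with $K'$ powers and for $N'-n$ with $K''$ powers.

Colour an $m$-subset $P\subset\CH$ red if $n$ is the sum of $K'$ powers of two and an integer $n'$ with $n'+P\subset\Prime$, and blue otherwise. No $k_0(m)$-subset is entirely blue, so some $k_0(m)$-subset is entirely red. Apply the conclusion for $N'-n$ to this subset. We obtain one $m$-subset $P$ and integers $n',n''$ such that $n'+P$ and $n''+P$ consist of primes and $N'-n'-n''$ is a sum of $K'+K''$ powers of two.

Let $h=\min P$, $p_1=n'+h$ and $p_2=n''+h$. What remains of $N$ is $4H-2h$. This is an even number in $[2H,4H]$, and so it is a sum of exactly $H$ terms from $\{2,4\}$.
\end{proof}

\section{Exponential sum estimates}\label{sec:exp}

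In this section and the next, $\alpha$, $\sigma$ and $g$ are as in Theorem~\ref{th:transfer}(b). The three lemmas below are variants of known results, and we prove them in Appendix~\ref{app}.

Let $Q=x^\kappa$, where $\kappa\le\varepsilon/2$ is a small positive constant. Let $\CX$ be the set of primitive characters of conductor at most $Q$, including the trivial character $1$. The letter $J$ denotes a subinterval of $[x/2,3x]$. We write $\FM(P)$ for the set of $\theta=\xi+\beta$ in which $\xi\in\Q/\Z$ has denominator at most $P$ and $|\beta|\le P/x$.

\subsection{Major arc estimates}

\begin{lemma}\label{le:BV}
We have
\[
\sum_{r\le x^{1/2-\varepsilon/2}}\max_{(b,r)=1}\max_J\Biggl|\sum_{\substack{n\in J\\n\equiv b\ (\mathrm{mod}\ r)}}\alpha(n)-\sum_{\substack{\chi\in\CX\\ \operatorname{cond}\chi\mid r}}\frac{\overline\chi(b)}{\varphi(r)}\sum_{n\in J}\alpha(n)\chi(n)\Biggr|\ll\frac{x^{1+o(1)}}Q .
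\]
\end{lemma}

\begin{lemma}\label{le:Gallagher}
For $\chi\in\CX$ let
\[
e_\chi=\max_J\frac1{|J|+x/Q}\Bigl|\sum_{n\in J}\bigl(\alpha(n)\chi(n)\log x-\delta(\alpha)1_{\chi=1}\bigr)\Bigr| .
\]
Then $e_\chi\ll1$ for every $\chi$. There is an absolute constant $c_0>0$ such that, if $\kappa$ is small enough and $x$ is large,
\[
\sum_{\chi\in\CX,\ \chi\ne\chi^*}e_\chi\ll e^{-c_0/\kappa},
\]
with an implied constant independent of $\kappa$. Here at most one character $\chi^*$ is omitted. If it exists, it is real and its conductor tends to infinity with $x$.
\end{lemma}

\subsection{Minor arc estimates}

\begin{lemma}\label{le:minor}
If $1\le P\le x^\varepsilon$ and $\theta\notin\FM(P)$, then
\[
\sum_{n\in I}\alpha(n+h_1)\sigma(n)e(\theta n)\ll x^{1+o(1)}P^{-1/10}.
\]
\end{lemma}

\section{Proof of the transference type result}\label{sec:transfer}

\subsection{The Fourier transform of $g$}

Let $\FM=\FM(Q^{1/3})$, which is a union of disjoint arcs. Define the periodic functions
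\begin{gather*}
\Lambda_0(n)=\prod_{w<p\le x}\frac p{p-1}1_{p\nmid n+h_1},\qquad\psi=\Lambda_0\sigma,\\
\phi_\chi(n)=R(n)\psi(n)\overline\chi(n+h_1).
\end{gather*}
Then $\psi$ is a nonnegative sieve weight, and $\av\psi=\av\sigma+o(1)$ by \eqref{eq:indep}. Put
\[
U_\chi(\beta)=\log x\sum_{n\in I}\alpha(n+h_1)\chi(n+h_1)e(\beta n),
\]
and $U'_\chi=U_\chi-\delta(\alpha)1_{\chi=1}\widehat{1_I}$. On the range $|\beta|\le Q^{1/3}/x$ we have
\begin{equation}\label{eq:U}
U_\chi'(\beta)\ll xe_\chi,\qquad\int|U'_\chi(\beta)|^2\,d\beta\ll xe_\chi^2 .
\end{equation}
The first bound is partial summation on intervals of length $x/Q^{1/3}$. The second follows from Gallagher's inequality \cite[Lemma 1]{Gallagher70},
\[
\int_{|\beta|\le1/(2h)}\Bigl|\sum_nc_ne(\beta n)\Bigr|^2d\beta\ll h^{-2}\int_\R\Bigl|\sum_{t<n\le t+h}c_n\Bigr|^2dt .
\]

\begin{lemma}\label{le:expansion}
There is a constant $c>0$, depending on $\kappa$ and $B$, such that $\widehat g(\theta)\ll x^{1-c}$ for $\theta\notin\FM$, while for $\theta=\xi+\beta\in\FM$,
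\begin{equation}\label{eq:expansion}
\widehat g(\theta)=\sum_{\chi\in\CX}\widetilde{\phi_\chi}(\xi)U_\chi(\beta)+O(x^{1-c}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:Brun} with $E=Q^{1/80}$, we may replace $R$ by $T/V$ in \eqref{eq:g} at the cost of a power-saving error.

The function $T/V$ is a combination of exponentials $e(jn/r)$ with $r\le E$, whose coefficients have total size at most $Ex^{o(1)}$. If $\theta\notin\FM$, then $\theta+j/r\notin\FM(Q^{1/4})$. Lemma~\ref{le:minor} gives the bound $x^{1+o(1)}EQ^{-1/40}$, which proves the first assertion.

Now let $\theta=\xi+\beta\in\FM$, where $\xi$ has denominator $q$. Write $T(n)\sigma(n)e(\xi n)/V$ as a combination of indicators of classes $b\bmod r$. Here $r=[r_0d,q]$, with $r_0$ a modulus of $T$ and $d$ a modulus of $\sigma$, so that $r\le x^{1/2-\varepsilon/2}$. The coefficients belonging to any one $r$ have total size at most $qx^{o(1)}$.

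A prime dividing $(b+h_1,r)$ cannot divide $d$, since $d_1=1$. It is therefore smaller than $z$, and $\alpha(n+h_1)$ vanishes on such a class. To the other classes we apply Lemma~\ref{le:BV} and partial summation. The total error is
\[
O\bigl(q(1+x|\beta|)x^{1+o(1)}/Q\bigr)=O(x^{1+o(1)}Q^{-1/3}).
\]

To identify the main term, let $\Lambda_1(n)=V_1^{-1}1_{(n+h_1,W)=1}\Lambda_0(n)$. For $\chi\in\CX$,
\[
\av{1_{n\equiv b\ (\mathrm{mod}\ r)}\Lambda_1(n)\overline\chi(n+h_1)}=\frac{\overline\chi(b+h_1)}{\varphi(r)}\,1_{(b+h_1,r)=1}\,1_{\operatorname{cond}\chi\mid r},
\]
because $\chi$ is primitive. The main term is thus
\[
\sum_{\chi\in\CX}\frac{V_1}V\av{\Lambda_1(n)T(n)\sigma(n)\overline\chi(n+h_1)e(\xi n)}\,U_\chi(\beta).
\]
Restoring $R$ in place of $T/V$ changes each coefficient by $O(\av{T'}\av\psi/V)$. Moreover $\sum_\chi|U_\chi(\beta)|\ll x$, by \eqref{eq:U} and Lemma~\ref{le:Gallagher}. So this too costs a power-saving error. Since $V_1\Lambda_1R=\Lambda_0R$, we obtain \eqref{eq:expansion}.
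\end{proof}

\subsection{The contribution of one character}

By Parseval's identity for periodic functions,
\[
\Gamma_\chi(\beta):=\sum_{\xi\in\Q/\Z}|\widetilde{\phi_\chi}(\xi)|^2|\widehat\mu(\xi+\beta)|^{2K}=\E\,e(\beta\Delta)\av{\phi_\chi(n)\overline{\phi_\chi(n+\Delta)}} .
\]

\begin{lemma}\label{le:Gamma}
For fixed $K\ge K_1$ we have, uniformly in $\beta$ and $\chi\in\CX$,
\[
\Gamma_1(\beta)=\av\sigma^2\Sigma_K(\beta)+o(1),\qquad\Gamma_\chi(\beta)\ll1,\qquad\Gamma_{\chi^*}(\beta)=o(1).
\]
For large $x$, the implied constant does not depend on $K$ or $\kappa$.
\end{lemma}

\begin{proof}
The periods of $R$ and $\psi$ are coprime, so
\[
\av{\phi_1(n)\phi_1(n+\Delta)}=\FS(\Delta)\av{\psi(n)\psi(n+\Delta)}.
\]
The first claim now follows from \eqref{eq:indep2}. Since $|\phi_\chi|\le\phi_1$, we have $\Gamma_\chi(\beta)\le\Gamma_1(0)$, and Lemma~\ref{le:local}(a) gives the second claim.

For the third, let $p$ be the largest prime factor of the conductor of $\chi^*$. This conductor is squarefree apart from a factor $4$ or $8$. Hence $p\to\infty$, and $\chi^*$ is the product of the Legendre symbol modulo $p$ and a character of modulus prime to $p$.

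Delete from $\sigma$ all terms whose modulus is divisible by $p$. There are none unless $p>w$. The deletion therefore changes $\phi_{\chi^*}(n)\phi_{\chi^*}(n+\Delta)$ by a function whose absolute value has mean $O(\FS(\Delta)(\log x)^{O(1)}/w)$.

After the deletion, this product factors into a function of period prime to $p$ and a function of period $p$. The latter may be taken to be
\[
\Bigl(\frac{(n+h_1)(n+h_1+\Delta)}p\Bigr),
\]
set equal to zero on at most $2k$ classes. Its absolute value has mean at least $1/2$, and its own mean is $O(1/p)$ unless $p\mid\Delta$. It follows that
\begin{multline*}
\av{\phi_{\chi^*}(n)\phi_{\chi^*}(n+\Delta)}\\
\ll\FS(\Delta)\av{\psi(n)\psi(n+\Delta)}\bigl(p^{-1}+1_{p\mid\Delta}\bigr)+o(\FS(\Delta)).
\end{multline*}
The expectation of the right side is $o(1)$, by \eqref{eq:indep2} and parts (a) and (c) of Lemma~\ref{le:local}.
\end{proof}

\subsection{Completion of the proof}

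\begin{proof}[Proof of Theorem~\ref{th:transfer}(b)]
Put $M=\delta(\alpha)\av\sigma$ and let $\eta\in(0,1)$. Choose $\kappa$ so small that Lemma~\ref{le:Gallagher} applies and $e^{-c_0/\kappa}\le\eta$. Let $c$ be as in Lemma~\ref{le:expansion}. By Lemma~\ref{le:large} there is a $\rho<1$ such that $\Theta=\{\theta:|\widehat\mu(\theta)|>\rho\}$ has measure at most $x^{c-1}$. We take $K$ large in terms of all these quantities. The implied constants below do not depend on $\eta$ or $K$.

First consider the complement of $\Theta$. The function $\alpha$ is at most $6$, and near $x$ it is supported on integers with no prime factor below $z$. Hence $0\le g\le6\cdot1_IR\nu$, where
\[
\nu(n)=\LL\,S^+_{x^{\varepsilon/2},x^{\varepsilon/4}}(n+h_1)\,\sigma(n).
\]
This is a nonnegative sieve weight of level at most $x^{1/2-\varepsilon/2}$, and $\av\nu\ll1$ by \eqref{eq:indep} and \eqref{eq:linear}. Lemmas~\ref{le:pure} and~\ref{le:local}(a) give $\|g*\mu_{K_1}\|_2^2\ll x$. For large $K$ we therefore have
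\begin{equation}\label{eq:outside}
\int_{\theta\notin\Theta}|\widehat g|^2|\widehat\mu|^{2K}\le\rho^{2(K-K_1)}\|g*\mu_{K_1}\|_2^2\le\eta x .
\end{equation}

On $\Theta$ we use Lemma~\ref{le:expansion}. Its error terms have $L^2(\Theta)$ norm $O(x^{(1-c)/2})$. By Minkowski's inequality,
\begin{multline*}
\Bigl(\int_\Theta|\widehat g|^2|\widehat\mu|^{2K}\Bigr)^{1/2}\le\delta(\alpha)\Bigl(\int|\widehat{1_I}|^2\,\Gamma_1\Bigr)^{1/2}\\
+\sum_{\chi\in\CX}\Bigl(\int|U'_\chi|^2\,\Gamma_\chi\Bigr)^{1/2}+o(x^{1/2}),
\end{multline*}
where the integrals on the right are over $|\beta|\le Q^{1/3}/x$.

By \eqref{eq:U} and Lemmas~\ref{le:Gallagher} and~\ref{le:Gamma}, the sum over $\chi$ is $O(\eta x^{1/2})$. In the first integral on the right, the range $|\beta|>(\log x)/x$ contributes $o(x)$. On the remaining range $\Gamma_1\le(2+\eta)\av\sigma^2+o(1)$, by Lemmas~\ref{le:Gamma} and~\ref{le:local}(b). Combining these bounds with \eqref{eq:outside}, we get
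\[
\|g*\mu_K\|_2^2\le(2M^2+O(\eta))x .
\]

Finally take $\theta=0$ in \eqref{eq:expansion}. We have $\widetilde{\phi_1}(0)=\av\sigma+o(1)$ and $|\widetilde{\phi_\chi}(0)|^2\le\Gamma_\chi(0)$, so the same estimates give $\widehat g(0)=(M+O(\eta))x$. The quantity \eqref{eq:criterion} is thus $O(\eta x)$. Since $\eta$ was arbitrary, $g$ is flat with mean $M$.
\end{proof}

\appendix

\section{Proof of the exponential sum estimates}\label{app}

\subsection{Major arc estimates}

\begin{proof}[Proof of Lemma~\ref{le:BV}]
Expand the progression in characters modulo $r$. Write each of them as a primitive character $\chi$, of conductor $r_1$ say, restricted to the integers prime to $r_2=r/r_1$.

When $r_1\le Q$ we remove this restriction. Every prime factor of an integer in the support of $\alpha$ on $J$ is at least $z$, so this costs $O(x^{9/10+o(1)})$ for each character. The total cost is $O(Qx^{9/10+o(1)})$, which is acceptable.

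It remains to show, for each $r_2$ and each $U\in[Q,x^{1/2-\varepsilon/2}]$, that
\[
\frac1U\sum_{U<r_1\le2U}\ \sideset{}{^*}\sum_{\chi\bmod r_1}\max_J\Bigl|\sum_{n\in J,\ (n,r_2)=1}\alpha(n)\chi(n)\Bigr|\ll\frac{x^{1+o(1)}}Q ,
\]
since we may then sum over $r_2$ with weight $1/\varphi(r_2)$.

For $\alpha=1_\Prime$ the coprimality condition is automatic. Vaughan's mean value theorem \cite[Chapter 28]{Davenport} bounds the left side by
\[
x^{o(1)}\bigl(x/U+x^{5/6}+x^{1/2}U\bigr).
\]
For $\alpha=b_i$, a dyadic decomposition gives bilinear forms in which both variables are $\gg z$. The coprimality condition can be absorbed into their coefficients. The maximal bilinear large sieve inequality from the same chapter gives the bound
\[
x^{o(1)}\bigl(x/U+xz^{-1/2}+x^{1/2}U\bigr).
\]
Both bounds suffice, because $Q\le x^{\varepsilon/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:Gallagher}]
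We use Gallagher's prime number theorem \cite{Gallagher70} in the form of \cite[Lemmas 4.1 and 4.3]{MV}. There are absolute constants $c_1,c_2>0$ such that, for $\exp(\sqrt{\log X})\le Q\le X^{c_1}$,
\begin{multline*}
\sum_{\chi\in\CX,\ \chi\ne\chi^*}\ \max_{J'\subset[1,X]}\frac1{|J'|+X/Q}\Bigl|\sum_{p\in J'}\chi(p)\log p-1_{\chi=1}\sum_{n\in J'}1\Bigr|\\
\ll\exp\Bigl(-c_2\frac{\log X}{\log Q}\Bigr).
\end{multline*}
The exceptional character $\chi^*$ depends only on $Q$. If it exists, it is real, and its conductor $r$ satisfies $r^{1/2}(\log r)^2\gg\log Q$.

For $\alpha=1_\Prime$, take $X=3x$ and remove the weight $\log p$ by partial summation.

For $\alpha=b_i$, fix $p_1$ and $p_2$ and do the same in the variable $p_3$, with $X=3x/(p_1p_2)\ge y$. Then sum over $p_1$ and $p_2$, using $\sum1/(p_1p_2)\ll1$. Up to an error $o(x/Q)$, the main term for $\chi=1$ is the integral over $t\in J$ of
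\[
\sum_{p_1,p_2}\frac{1_{t\ge yp_1p_2}\,\log x}{p_1p_2\log(t/(p_1p_2))}.
\]
By Mertens' theorem this sum is $\delta(b_i)+o(1)$, uniformly in $t$.

This proves the bound for the sum of the $e_\chi$. In particular $e_1\ll1$. As $\alpha\ge0$, it follows that $e_\chi\ll1$ for every $\chi$.
\end{proof}

\subsection{Minor arc estimates}

We write $n\sim N$ for $N\le n<2N$, and $\|\cdot\|$ for the distance to the nearest integer. Suppose that $|\theta-a/q|<q^{-2}$ with $(a,q)=1$ and $q\le x$. For $1\le X,D_1,X_1\le x$ we have the classical bound
\begin{equation}\label{eq:minlin}
\sum_{j\le X}\min\Bigl(\frac xj,\frac1{\|\theta j\|}\Bigr)\ll\Bigl(\frac xq+X+q\Bigr)\log x
\end{equation}
and Mikawa's bound (\cite{Mikawa}; see also \cite[Appendix B]{MS})
\begin{multline}\label{eq:minquad}
D_1\sum_{d\sim D_1}\sum_{j\sim X_1}\tau_3(j)\min\Bigl(\frac x{d^2j},\frac1{\|\theta d^2j\|}\Bigr)\\
\ll\Bigl(D_1^2X_1+x^{3/4}\Bigl(\frac xq+\frac x{D_1}+q\Bigr)^{1/4}\Bigr)(\log x)^8 .
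\end{multline}

\begin{proof}[Proof of Lemma~\ref{le:minor}]
Since $\theta\notin\FM(P)$, Dirichlet's theorem provides such a fraction $a/q$ with $P<q\le x/P$. After expanding $\sigma$ and shifting by $h_1$, it suffices to bound
\[
\sum_d\Bigl|\sum_{n\in J,\ n\equiv b_d\ (\mathrm{mod}\ d)}\alpha(n)e(\theta n)\Bigr| ,
\]
where $d$ runs over the moduli of $\sigma$ and the $b_d$ are reduced classes. In cases (ii) and (iii), $b_d=h_1-h_2$ does not depend on $d$.

If $\alpha=1_\Prime$, we pass to the von Mangoldt function by partial summation. Higher prime powers contribute $O(x^{3/4+o(1)})$. We then apply Vaughan's identity with both parameters equal to $x^{1/3}$. This produces type I sums whose non-smooth variable $m$ is at most $x^{1/3}$, and type II sums in which both variables are $\gg x^{1/3}$. By \eqref{eq:minlin}, the type I sums are
\[
\ll x^{o(1)}\sum_{d\le D}\sum_{m\le x^{1/3}}\min\Bigl(\frac x{dm},\frac1{\|\theta dm\|}\Bigr)\ll\frac{x^{1+o(1)}}P .
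\]
If $\alpha=b_i$, we divide $p_2$ and $p_3$ dyadically and take the one in the smaller range as one variable of a type II sum.

We are left with bilinear forms in $m\sim M$ and $n\sim N$, with coefficients of size $x^{o(1)}$, where $MN\asymp x$ and $N\ll x^{1/2}$. We have $N\gg x^{1/3}$ in cases (i) and (ii), and $N\gg y$ in case (iii).

Split each modulus at $Y=\min(D,Nx^{-\varepsilon})$ and rename its two factors $d$ and $r$. In case (i) we take $r=1$. After a dyadic division we have $d\sim D_1$ and $r\sim D_2$, where
\begin{equation}\label{eq:sizes}
D_1\ll Nx^{-\varepsilon},\qquad D_1D_2^2\ll Mx^{-\varepsilon}.
\end{equation}
Call the resulting sum $S$. Replace the absolute values by unimodular coefficients, and apply the Cauchy--Schwarz inequality in $d$ and $m$. This gives
\[
S^2\ll x^{o(1)}D_1M\sum_{d}\sum_{r,r'}\sum_{n,n'}\Bigl|\sum_me(\theta m(n-n'))\Bigr| .
\]
The congruences for $m$ are insoluble unless $n-n'=ld(r,r')$ for some integer $l$. When they are soluble, $m$ runs through one class modulo $d[r,r']$ in an interval of length $O(M)$.

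By \eqref{eq:sizes}, the terms with $l=0$ contribute $O(D_1Mx^{1+o(1)})=O(x^{2-\varepsilon+o(1)})$.

For $l\ne0$ put $j=|l|rr'$. Then $d^2j=|n-n'|\,d[r,r']\ll x^{1-\varepsilon}$, and the sum over $m$ is
\[
\ll\min\Bigl(\frac M{d[r,r']},\frac1{\|\theta d^2j\|}\Bigr)\ll\min\Bigl(\frac x{d^2j},\frac1{\|\theta d^2j\|}\Bigr).
\]
Each $j$ arises from at most $2\tau_3(j)$ triples $(l,r,r')$, and there are $O(N)$ choices of $n$. These terms therefore contribute $O(x^{1+o(1)}\mathcal T)$, where
\[
\mathcal T=D_1\sum_{d\sim D_1}\ \sum_{j\ll x^{1-\varepsilon}/D_1^2}\min\Bigl(\frac x{d^2j},\frac1{\|\theta d^2j\|}\Bigr).
\]
If $D_1\le P^{4/5}$, we treat $d^2j$ as a single variable and use \eqref{eq:minlin}, obtaining $\mathcal T\ll x^{1+o(1)}D_1/P$. Otherwise \eqref{eq:minquad} gives $\mathcal T\ll x^{1+o(1)}(P^{-1/4}+D_1^{-1/4})$. In both cases $\mathcal T\ll x^{1+o(1)}P^{-1/5}$, and so $S\ll x^{1+o(1)}P^{-1/10}$.
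\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} P.-Y. Bienvenu, X. Shao and J. Ter\"av\"ainen, \emph{A transference principle for systems of linear equations, and applications to almost twin primes}, Algebra Number Theory \textbf{17} (2023), 497--539.

\bibitem{Chen} J. R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica \textbf{16} (1973), 157--176.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, third edition, Springer, 2000.

\bibitem{Dubner} H. Dubner, \emph{Twin prime conjectures}, J. Recreational Math. \textbf{30} (1999--2000), 199--205.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem{Gallagher70} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Gallagher75} P. X. Gallagher, \emph{Primes and powers of $2$}, Invent. Math. \textbf{29} (1975), 125--142.

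\bibitem{GT1} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with almost twin primes}, preprint, 2022.

\bibitem{GT2} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with two Chen primes}, preprint, 2025.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{JT} D. R. Johnston and T. Trudgian, \emph{An update on the Linnik--Goldbach problem}, arXiv:2605.17825.

\bibitem{Linnik} Yu. V. Linnik, \emph{Addition of prime numbers with powers of one and the same number}, Mat. Sbornik N.S. \textbf{32} (1953), 3--60.

\bibitem{Matomaki} K. Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory \textbf{129} (2009), 2214--2225.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Vinogradov's three primes theorem with almost twin primes}, Compos. Math. \textbf{153} (2017), 1220--1256.

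\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem{Mikawa} H. Mikawa, \emph{On exponential sums over primes in arithmetic progressions}, Tsukuba J. Math. \textbf{24} (2000), 351--360.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis (alternate $11/12$ proof)}, preprint, 2026, github.com/openai/math.

\bibitem{PR} J. Pintz and I. Z. Ruzsa, \emph{On Linnik's approximation to Goldbach's problem, II}, Acta Math. Hungar. \textbf{161} (2020), 569--582.

\bibitem{Polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12; numbering as in arXiv:1407.4897.

\bibitem{Romanoff} N. P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

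\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
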